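\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{result}{Result}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NM}{\mathbb{N}^{-}}
\newcommand{\QQ}{\mathbb{Q}_0}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The scope and range of equitable transfers on infinite utility streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An equity principle for infinite utility streams specifies how many generations must take part in a redistribution (its scope) and how far apart the rich and the poor may live (its range). We characterize the utility domains $Y$ that admit a social welfare function for eight scopes and every range, with and without monotonicity and anonymity. This answers the questions of Dubey and Laguzzi on bounded pairings and on asymptotic equity. Their bound of seven utility levels for infinite equity is replaced, for every fixed range $D\ge2$, by the order type $\omega+3+\omega^*$. For transfers between adjacent generations it is replaced by the absence of a copy of the integers. For unrestricted range we extend their characterizations to every upward closed scope.

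\smallskip
\noindent\emph{Keywords:} \texttt{Anonymity, Asymptotic equity, Bounded pairing, Generalized equity, Social welfare function.}

\noindent\emph{Journal of Economic Literature} Classification Numbers: \texttt{C65, D63, D71.}
\end{abstract}

\section{Introduction}

Two kinds of fairness are commonly required of a ranking of infinite utility streams. The procedural kind is expressed by the \emph{anonymity} axiom (AN) of \citet{diamond}, under which it does not matter which of two generations receives which utility. The consequentialist kind asks that less inequality be preferred. Its ordinal form is \emph{strong equity} (\citealp{aspremont}; see also \citealp{hammond}): society gains when a poor generation rises and a rich one falls without their order being reversed.

With an infinite horizon, infinitely many such transfers can take place at once. \citet{DL21} formalized this with a pairing function $\alpha$ that matches poor generations with rich ones. \emph{Generalized equity} (GE) asks for strict preference whenever some generations take part, \emph{infinite equity} (IE) whenever infinitely many do, and \emph{weak equity} (WE) whenever all do. They determined the sets $Y\subset\RR$ of one period utilities for which a social welfare function on $Y^\N$ can satisfy these principles. For GE and IE the set $Y$ can have at most seven elements. The bound is five if monotonicity (M) is added, and three if AN is added. For WE the set $Y$ must contain no copy of the integers, and with M it must be well-ordered.

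Their concluding section asks two questions about representation. Do the bounds five and seven survive when $|\alpha(n)-n|$ may not exceed a fixed integer? And what happens for principles between IE and WE, such as \emph{asymptotic equity}, where the participants have positive density? We answer both questions, separately and in combination.

\subsection{Background and recent developments}

The corresponding problem for efficiency axioms is well understood. \citet{BM} showed that no social welfare function satisfies AN and the Pareto axiom. The impossibility persists when strict preference is required only for improvements on infinite sets \citep{crespo}, or on sets of positive upper density \citep{DLR20}. For sets of positive lower density, or of density one, a function exists exactly when $Y$ is finite \citep{petri,DLR21}. For improvements of all generations it exists exactly when $Y$ contains no copy of the integers \citep{DM11}. The same condition was recently obtained for cofinite improvements by \citet{DL26b}, who compare streams by counting their low entries, as do \citet{DLR26}.

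Less is known for equity axioms. Strong equity, which involves a single pair of generations, is representable together with M exactly when $|Y|\le5$ \citep{DM14}. By itself it is representable exactly when $Y$ is countable \citep{DL26a}. \citet{sakai} studies a weak preference axiom in which all generations are paired consecutively. Other recent work concerns the amount of choice needed to obtain equitable orders \citep{serafin,DL26a}. To our knowledge, the two questions above have remained open.

\subsection{Varying the scope and the range}

We call the family of admissible sets of participants the \emph{scope} of a principle, and the admissible distance between partners its \emph{range}. For GE and IE, the domains that admit a social welfare function are as follows (Theorems \ref{T1}--\ref{T3}).
\begin{center}
\begin{tabular}{l|l|l}
Distance between partners & Without M & With M\\\hline
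equal to $1$ & $Y$ contains no copy of $\Z$ & $Y$ is well-ordered\\
at most $D$, for a fixed $D\ge2$ & $Y$ embeds in $\omega+3+\omega^*$ & $Y$ embeds in $\omega+3$\\
bounded, by a bound depending on $\alpha$ & $|Y|\le7$ & $|Y|\le5$
\end{tabular}
\end{center}
So a fixed bound on the distance removes the impossibility for every finite domain, and for $Y=\N$. It turns $7=2+3+2$ and $5=2+3$ into $\omega+3+\omega^*$ and $\omega+3$. The size of the bound is irrelevant once it is at least two. The reason is that at range two a distant generation can relay a chain of transfers to the present, past the generations in between. At range one, a generation that is the poorest (or the richest) from its date onward obstructs every such chain.

For unrestricted range, Theorem \ref{T5} shows that the two behaviours found by \citet{DL21} are the only ones. If an upward closed scope contains a single set with infinite complement, the bounds are seven and five. Otherwise the conditions are those for WE. Anonymity produces a new threshold: asymptotic equity and AN are representable exactly when $|Y|\le5$ (Theorem \ref{T6}). Altogether we settle all combinations of eight scopes, four kinds of range, and the presence or absence of M and AN.

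Section \ref{s2} fixes notation. Section \ref{s3} defines the principles and gives domains on which they are inconsistent. Section \ref{s4} contains the representation theorems, and Section \ref{s5} collects them in two tables. Theorem \ref{T1} is proved in the text and the remaining theorems in the appendix.

\section{Preliminaries}\label{s2}

\subsection{Notation}

We write $\N=\{1,2,\dots\}$, $\NM=\{-1,-2,\dots\}$ and $\QQ=\mathbb{Q}\cap(0,1)$. The lower and upper densities of $A\subset\N$ are the lower and upper limits of $|A\cap[1,N]|/N$. When they agree, their common value is the density of $A$. Throughout, $Y\subset\RR$ is non-empty and $X=Y^\N$. For streams, $x\le y$ means $x_n\le y_n$ for all $n$.

\subsection{Definitions}

\subsubsection{Pairing functions and redistributions}

A \emph{pairing function} $\alpha$ is an involution without fixed points of a non-empty set $\dom(\alpha)\subset\N$. Its \emph{range} is $\sup_n|\alpha(n)-n|$. A \emph{transfer} changes the utilities of two generations from $(a,d)$ to $(b,c)$, where $a<b<c<d$. The first generation is the \emph{poor} one and the second is the \emph{rich} one.

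We write $x\to y$, and speak of a \emph{redistribution} along $\alpha$, if each pair $\{n,\alpha(n)\}$ undergoes a transfer and $x_n=y_n$ outside $\dom(\alpha)$. The range and the domain of a redistribution are those of $\alpha$. Note that $x\to y$ if and only if $-x\to-y$, along the same $\alpha$.

\subsubsection{Order properties of the domain}

The order types of $\N$, $\NM$ and $\Z$ are $\omega$, $\omega^*$ and $\sigma$. A set is well-ordered if and only if it has no subset of type $\omega^*$. We call $Y$ \emph{$\sigma$-free} if it has no subset of type $\sigma$. The following is classical; see \citet[Lemmas 1 and 2]{DL26b}.

\begin{result}\label{RE1}
If $Y\subset\RR$ is $\sigma$-free, then every non-empty subset of $Y$ has a least or a greatest element. Moreover, $Y$ is the union of a well-ordered set and a reverse well-ordered set, and hence is countable.
\end{result}

Let $K^-(Y)$ be the set of points of $Y$ with infinitely many points of $Y$ below them. Let $K(Y)$ be the set of those with infinitely many below and infinitely many above. The points with finitely many below them form an initial segment that embeds in $\omega$, and the symmetric statement holds at the top. Hence, for finite $n$,
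\begin{equation}\label{core}
|K^-(Y)|\le n\iff Y\text{ embeds in }\omega+n,\qquad
|K(Y)|\le n\iff Y\text{ embeds in }\omega+n+\omega^*.
\end{equation}

\subsubsection{Social welfare relations and functions}

A \emph{social welfare relation} (SWR) is a preorder $\precsim$ on $X$, with strict part $\prec$ and symmetric part $\sim$. A \emph{social welfare function} (SWF) is a map $W:X\to\RR$. It satisfies an axiom if the preorder it induces does. We say that $Y$ \emph{admits} a list of axioms if some SWF on $Y^\N$ satisfies all of them.

\begin{definition}[Monotonicity, M] If $x\le y$, then $x\precsim y$.\end{definition}
\begin{definition}[Anonymity, AN] If $y$ arises from $x$ by exchanging two coordinates, then $x\sim y$.\end{definition}

All our axioms refer only to the order of $Y$. So if $Y$ admits them, then so does every set that embeds in $Y$. We therefore relabel utilities freely by increasing maps.

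\section{Equity principles of given scope and range}\label{s3}

A \emph{scope} is a family $\SC$ of non-empty subsets of $\N$ with $\N\in\SC$.

\begin{definition}[Equity of scope $\SC$ and range $D$]
For $D\in\N$, the axiom $\SC_D$ requires $x\prec y$ whenever $x\to y$ along some $\alpha$ with $\dom(\alpha)\in\SC$ and range at most $D$. The axiom $\SC_\bb$ requires this for all $\alpha$ of finite range with domain in $\SC$. The axiom $\SC_\infty$ requires it for all $\alpha$ with domain in $\SC$.
\end{definition}

We use the following eight scopes.
\begin{center}
\begin{tabular}{ll|ll}
GE & non-empty sets & AE & sets whose density exists and is positive\\
IE & infinite sets & DE & sets of density one\\
UE & sets of positive upper density & CE & cofinite sets\\
LE & sets of positive lower density & WE & $\N$ alone
\end{tabular}
\end{center}
The axioms GE$_\infty$, IE$_\infty$, WE$_\infty$ and AE$_\infty$ are the generalized, infinite, weak and asymptotic equity of \citet{DL21}. At any fixed range,
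\[
\text{GE}\Rightarrow\text{IE}\Rightarrow\text{UE}\Rightarrow\text{LE}\Rightarrow\text{AE}\Rightarrow\text{DE}\Rightarrow\text{CE}\Rightarrow\text{WE},
\]
and at any fixed scope, $\SC_\infty\Rightarrow\SC_\bb\Rightarrow\SC_{D+1}\Rightarrow\SC_D$. We use these implications without comment.

\subsection{Domains on which no social welfare relation exists}

Examples 1 and 2 of \citet{DL21} produce preference cycles with pairings of range three. We need cycles of the smallest possible range.

\begin{example}\label{Ex1}
Let $Y=\Z$.

(a) No SWR satisfies CE$_1$. For $\tau\in\Z$, call $\tau+n \bmod 4$ the phase of generation $n$. Define $z^\tau_n$ to be
\[
2n,\quad 2n-1,\quad -2n,\quad -2n+1\qquad\text{in phases }0,1,2,3,
\]
except that generation $1$ takes the values $2,2,-2,-2$. Pair each $n\ge2$ of even phase with $n-1$, and pass from $\tau$ to $\tau+1$. In phase $0$, generation $n$ falls from $2n$ to $2n-1$ while $n-1$ rises to $2n-2$. In phase $2$, it rises from $-2n$ to $-2n+1$ while $n-1$ falls to $-2n+2$. Only generation $1$ can be unpaired, and then it does not move. Thus $z^0\prec z^1\prec z^2\prec z^3\prec z^4=z^0$.

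(b) No SWR satisfies WE$_2$. Let $(\pi_i)_{i\in\Z}$ be the list $\dots,5,3,1,2,4,6,\dots$. Put $(x_{\pi_i},y_{\pi_i})=(2i,2i+1)$ for even $i$, and $(x_{\pi_i},y_{\pi_i})=(2i+1,2i)$ for odd $i$. Pairing $\pi_i$ with $\pi_{i+1}$ for even $i$ gives $x\prec y$. Doing so for odd $i$ gives $y\prec x$.
\end{example}

\begin{example}\label{Ex2}
Let $Y=\NM$. Say that generation $n$ is \emph{up} if it has utility $-2n+1$ and \emph{down} if it has utility $-2n$. If $n<m$, $n$ is up and $m$ is down, then switching both states is a transfer.

(a) No SWR satisfies CE$_1$ and M. In $x$ let the odd generations be up and the even ones down. Switch the pairs $(1,2),(3,4),\dots$ to get $y$, and then the pairs $(2,3),(4,5),\dots$ to get $z$. Then $x\prec y\prec z$, but $z\le x$.

(b) No SWR satisfies WE$_2$ and M. Let $(x_1,x_2)=(-1,-5)$. Let $n\ge3$ be down if $n\equiv0,3\pmod4$, and up otherwise. Pair $n$ with $n+2$ for $n\equiv1,2\pmod4$, switch every $n\ge3$, and put $(y_1,y_2)=(-2,-6)$. This gives $x\prec y$. Now pair $1$ with $2$, and $n$ with $n+2$ for $n\equiv0,3\pmod4$. Switch every $n\ge3$ back, and put $(z_1,z_2)=(-3,-5)$. Then $y\prec z$, but $z\le x$.
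\end{example}

\section{Representation}\label{s4}

We begin with some explicit social welfare functions. The first is a discounted sum whose weights depend on the rank of the utility as well as on the date.

\begin{proposition}\label{P1}
Let $g:\N\to\N$ be strictly increasing with $g(n)>n$. There are SWFs $\Phi$ and $\Psi$, with $\Phi$ monotone, that have the following property. Suppose $x\to y$ along $\alpha$, where $\alpha(n)\le g(n)$ on $\dom(\alpha)$. Then:
\begin{enumerate}
\item[(a)] $\Phi(x)\le\Phi(y)$, with equality only if $x_n,y_n\in K^-(Y)$ for all $n\in\dom(\alpha)$;
\item[(b)] $\Psi(x)\le\Psi(y)$, with equality only if $x_n,y_n\in K(Y)$ for all $n\in\dom(\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P2}
\begin{enumerate}
\item[(a)] If $|Y|\le7$, then $Y$ admits GE$_\infty$. If $|Y|\le5$, then $Y$ admits GE$_\infty$ and M.
\item[(b)] If $Y$ is finite, then $Y$ admits LE$_\bb$, AN and M.
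\item[(c)] If $|Y|\le5$, then $Y$ admits LE$_\infty$ and AN.
\end{enumerate}
\end{proposition}

Part (a) is due to \citet[Propositions 1 and 2]{DL21}. Parts (b) and (c) use long run averages, as \citet{petri} does for efficiency axioms.

The remaining impossibility proofs end with the next lemma. Part (a) is the argument of \citet{BM}, and part (b) is the theorem of \citet{crespo}.

\begin{lemma}\label{L1}
\begin{enumerate}
\item[(a)] There are no SWF $W$ and streams $x(r),y(r)$, $r\in(0,1)$, such that $W(x(r))<W(y(r))\le W(x(s))$ for all $r<s$.
\item[(b)] No real function $F$ on the subsets of $\N$ is invariant under finite permutations and satisfies $F(A)<F(B)$ whenever $A\subset B$ and $B\setminus A$ is infinite.
\end{enumerate}
\end{lemma}

\subsection{Transfers of fixed range}

\begin{theorem}\label{T1}
Let $2\le D<\infty$, and let $\SC$ be one of GE, IE, UE, LE, AE.
\begin{enumerate}
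\item[(a)] $Y$ admits $\SC_D$ if and only if $Y$ embeds in $\omega+3+\omega^*$.
\item[(b)] $Y$ admits $\SC_D$ and M if and only if $Y$ embeds in $\omega+3$.
\item[(c)] $Y$ admits DE$_D$ if and only if $Y$ embeds in $\omega+n+\omega^*$ for some finite $n$. It admits DE$_D$ and M if and only if it embeds in $\omega+n$ for some finite $n$.
\end{enumerate}
\end{theorem}

For instance, $\{1-1/n:n\in\N\}\cup\{1,2,3\}$ admits GE$_D$ and M for every finite $D$. Once the point $4$ is added, it no longer admits even AE$_2$ and M.

We treat the \emph{plain case} (M is not imposed) and the \emph{monotone case} together. Put $K=K(Y)$ in the plain case and $K=K^-(Y)$ in the monotone case. A \emph{step} is a redistribution of range at most $2$. In the monotone case it may be followed by raising any coordinates.

Let $F\subset K$ be finite with $|F|\ge2$. A \emph{ladder of length $N$ for $F$} is a sequence of pairs of utilities $\lambda(i)=(a_i,b_i)$, $0\le i\le N$, such that
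\[
a_0<\dots<a_N<\min F\quad\text{and}\quad
\begin{cases}
b_0>\dots>b_N>\max F&\text{in the plain case},\\
b_0=\dots=b_N=\max F&\text{in the monotone case}.
\end{cases}
\]
By the definition of $K$, ladders of every length exist.

A \emph{station} consists of two generations, at distance $2$, that hold some $\lambda(i)$. It can \emph{advance} to any $\lambda(j)$ with $j>i$ in one step. In the plain case this is a transfer. In the monotone case we transfer to $(a_j,\min F)$ and then raise the second entry. The next lemma says that a station can also reset an arbitrarily long line of generations.

\begin{lemma}\label{L2}
Let $t_1,\dots,t_m$ be distinct generations with $|t_j-t_{j+1}|\le2$. Let two further generations, both within distance $2$ of $t_m$, form a station holding $\lambda(i)$, where $i+3m\le N$. Then any assignment of utilities from $F$ to $t_1,\dots,t_m$ can be changed into any other in $m(m+1)$ steps (in $m$ steps in the monotone case). Each step contains a single transfer, no other generation is affected, and the station ends at $\lambda(i+m)$.
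\end{lemma}

\begin{proof}
Suppose that the low member of the station has utility $a_e$, and that $t_j,\dots,t_m$ have utilities at least $\min F$. A \emph{low wave to $t_j$} is the following sequence of $m-j+1$ transfers. First the low member rises to $a_{e+1}$ while $t_m$ falls to $a_{e+2}$. Next $t_m$ rises to $a_{e+3}$ while $t_{m-1}$ falls to $a_{e+4}$. We continue in this way until $t_j$ has fallen. No index beyond $e+2m$ is used. In the last transfer we may instead let $t_j$ fall to any element of $F$ below its current utility.

In the monotone case, send a low wave to $t_1$. Then raise $t_1,\dots,t_m$ to their targets, and raise the low member to $a_{i+m}$.

In the plain case, a \emph{high wave to $t_j$} is defined symmetrically, using the high member and the utilities $b_e$. It can be sent when $t_j,\dots,t_m$ have utilities at most $\max F$, and it leaves all of them above $\max F$. For $j=1,\dots,m$ in turn, send a high wave to $t_j$, and then a low wave to $t_j$ in which $t_j$ falls to its target. After round $j$, the generations $t_1,\dots,t_j$ are at their targets, $t_{j+1},\dots,t_m$ are below $\min F$, and the station holds $\lambda(i+j)$. So the next round is possible. All indices used are at most $i+3m$, and there are $2(m+\dots+1)=m(m+1)$ transfers.
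\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{core}, we must show that the condition is $|K|\le3$ in (a) and (b), and that $K$ is finite in (c).

\emph{Sufficiency.} Apply Proposition \ref{P1} with $g(n)=n+D$. Let $V=\Psi$ in the plain case and $V=\Phi$ in the monotone case. A transfer involves four distinct utilities, so $V$ satisfies GE$_D$ if $|K|\le3$.

Now let $K$ be finite. For $t\in K$, let $U_t$ be the set of streams $x$ for which $\{n:x_n\le t\}$ has density zero. Put
\[
W=V+\sum_{t\in K}\mathbf 1_{U_t}.
\]
In the monotone case $W$ is monotone. Let $x\to y$ along $\alpha$ of range at most $D$. We have
\begin{equation}\label{near}
n\in\dom(\alpha)\text{ and }y_n\le t\quad\Longrightarrow\quad x_n<t\ \text{ or }\ x_{\alpha(n)}<t .
\end{equation}
The integers within distance $D$ of a set of density zero form a set of density zero. Hence $x\in U_t$ implies $y\in U_t$, and no summand of $W$ decreases.

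Suppose that $\dom(\alpha)$ has density one and $V(x)=V(y)$. Then $x_n\in K$ on $\dom(\alpha)$, so $x\notin U_{\max K}$. Let $t$ be the least element of $K$ with $x\notin U_t$. The set $\{n\in\dom(\alpha):x_n<t\}$ has density zero, and so does the complement of $\dom(\alpha)$. By \eqref{near}, $y\in U_t$. Thus $W$ satisfies DE$_D$.

\emph{Necessity in (a) and (b).} Suppose that $K$ contains $F=\{a<b<c<d\}$, and that $W$ satisfies AE$_2$ (and M, in the monotone case). Let block $k$ be $\{4k-3,\dots,4k\}$. Its two even generations form station $k$, with a ladder $\lambda_k$ of length $k^3$ for $F$.

For $r\in(0,1)$, define $x(r)$ by letting the odd generations of each block hold $(a,d)$ and letting station $k$ hold $\lambda_k(\fl{rk^3})$. Obtain $y(r)$ by replacing every $(a,d)$ with $(b,c)$. This redistribution has range $2$ and its domain has density $1/2$, so $W(x(r))<W(y(r))$.

Let $r<s$. Since $\fl{sk^3}-\fl{rk^3}\ge(s-r)k^3-1$, there is a perfect square $P$ such that
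\begin{equation}\label{room}
\fl{sk^3}-\fl{rk^3}>32P^2\qquad\text{for all }k\ge P.
\end{equation}
We pass from $y(r)$ to $x(s)$ in three stages.
\begin{enumerate}
\item Apply Lemma \ref{L2} to station $P$ and the generations $1,3,\dots,4P-1$, restoring $(a,d)$ in the first $P$ blocks. This takes at most $2P(2P+1)$ steps. In each of these steps, also advance every station $k>P$ by one rung.
\item Apply Lemma \ref{L2} with $m=2$ in all blocks $k>P$ simultaneously, restoring $(a,d)$ there.
\item In one step, advance to $\lambda_k(\fl{sk^3})$ every station $k$ that does not yet hold this pair.
\end{enumerate}
By \eqref{room}, the ladders are long enough for each use of the lemma, and every station $k\ge P$ is still short of $\lambda_k(\fl{sk^3})$ before the last stage. In every step, exactly two generations of each block $k>P$ take part in a transfer, so the domain has density $1/2$. Hence $W(y(r))<W(x(s))$, which contradicts Lemma \ref{L1}(a).

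\emph{Necessity in (c).} Suppose that $K$ is infinite and $W$ satisfies DE$_2$ (and M, in the monotone case). For each $k$ choose pairs $p_k(0),\dots,p_k(k^3)$ of elements of $K$ that are \emph{nested}, meaning that passing from $p_k(i)$ to $p_k(j)$ is a transfer whenever $i<j$.

If $k$ is a perfect square, the even generations of block $k$ form a station. Its ladder $\lambda_k$ has length $k^3$ and is chosen for the set of all utilities occurring in $p_1,\dots,p_k$. Every other pair $(4k-3,4k-1)$ or $(4k-2,4k)$ is called \emph{ordinary}.

In $x(r)$, the ordinary pairs of block $k$ hold $p_k(\fl{rk^3})$, and the station, if there is one, holds $\lambda_k(\fl{rk^3})$. In $y(r)$ the ordinary pairs hold $p_k(\fl{rk^3}+1)$ instead. The ordinary generations have density one, so $W(x(r))<W(y(r))$.

Given $r<s$, take $P$ as in \eqref{room}. List the ordinary generations of the first $P$ blocks in increasing order. There are at most $4P$ of them, consecutive ones differ by at most $2$, and the last is $4P-1$. By Lemma \ref{L2}, station $P$ can give them their utilities in $x(s)$ in at most $4P(4P+1)$ steps. In each of these steps, also move every pair in the blocks $k>P$ forward by one index. Finally, in one step, move all remaining pairs forward to their values in $x(s)$. By \eqref{room} this is possible, and every step has cofinite domain. So $W(y(r))<W(x(s))$, which contradicts Lemma \ref{L1}(a).
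\end{proof}

\begin{remark}
Proposition \ref{P1} allows $g$ to grow arbitrarily fast. So parts (a) and (b) remain true when the condition on the range is replaced by $\alpha(n)\le g(n)$, for any fixed strictly increasing $g$ with $g(n)\ge n+2$.
\end{remark}

\subsection{Adjacent transfers and bounded transfers}

At range one the waves of Lemma \ref{L2} cannot bypass anyone, and the admissible domains are much larger. Indeed, a SWF then exists as soon as a SWR does.

\begin{theorem}\label{T2}
Let $\SC$ be any scope that contains all cofinite sets. The following are equivalent:
\begin{enumerate}
\item[(i)] $Y$ admits $\SC_1$.
\item[(ii)] Some SWR on $Y^\N$ satisfies $\SC_1$.
\item[(iii)] $Y$ is $\sigma$-free.
\end{enumerate}
If M is added in (i) and (ii), the equivalence holds with ``well-ordered'' in (iii).
\end{theorem}

In the other direction, if the bound on the distance may depend on the pairing, then only finite domains remain.

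\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] Let $\SC$ be GE, IE or UE. Then $Y$ admits $\SC_\bb$ if and only if $|Y|\le7$. It admits $\SC_\bb$ and M if and only if $|Y|\le5$.
\item[(b)] Let $\SC$ be LE, AE or DE. Then $Y$ admits $\SC_\bb$ if and only if $Y$ is finite. The same holds for $\SC_\bb$ and M.
\end{enumerate}
\end{theorem}

Part (a) strengthens Theorems 2 and 3 of \citet{DL21}, whose proofs use pairings of infinite range.

\subsection{Arbitrary scopes}

The characterizations of weak equity in \citet[Theorems 4 and 5]{DL21} extend to cofinite redistributions, and to every range, with a single exception.

\begin{theorem}\label{T4}
Let $\SC$ be a scope consisting of cofinite sets, and let $D\in\N\cup\{\bb,\infty\}$.
\begin{enumerate}
\item[(a)] $Y$ admits $\SC_D$ and AN if and only if $Y$ is $\sigma$-free. It admits $\SC_D$, AN and M if and only if $Y$ is well-ordered.
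\item[(b)] If $D\ne1$, or if $\SC$ is CE, the same statements hold without AN.
\item[(c)] Every $Y$ admits WE$_1$ and M.
\end{enumerate}
\end{theorem}

A scope is \emph{upward closed} if it contains all supersets of its members. Such a scope is covered either by Theorem \ref{T4} or by the next result.

\begin{theorem}\label{T5}
Let $\SC$ be a scope that contains all supersets of some set with infinite complement.
\begin{enumerate}
\item[(a)] $Y$ admits $\SC_\infty$ if and only if $|Y|\le7$.
\item[(b)] $Y$ admits $\SC_\infty$ and M if and only if $|Y|\le5$.
\item[(c)] $Y$ admits $\SC_\infty$, AN and M if and only if $|Y|\le3$.
\item[(d)] There is $\nu(\SC)\in\{3,4,5\}$ such that $Y$ admits $\SC_\infty$ and AN if and only if $|Y|\le\nu(\SC)$. Each of the three values occurs for some upward closed scope.
\end{enumerate}
\end{theorem}

\subsection{Equity and anonymity}

It remains to add AN to the first six scopes.

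\begin{theorem}\label{T6}
\begin{enumerate}
\item[(a)] Let $\SC$ be GE, IE or UE, and let $D\in\N\cup\{\bb,\infty\}$. Then $Y$ admits $\SC_D$ and AN, with or without M, if and only if $|Y|\le3$.
\item[(b)] Let $\SC$ be LE, AE or DE, and let $D\in\N\cup\{\bb\}$. Then $Y$ admits $\SC_D$ and AN, with or without M, if and only if $Y$ is finite.
\item[(c)] Let $\SC$ be LE, AE or DE. Then $Y$ admits $\SC_\infty$ and AN if and only if $|Y|\le5$. It admits $\SC_\infty$, AN and M if and only if $|Y|\le3$.
\end{enumerate}
\end{theorem}

For GE and IE, part (a) is Theorem 1 of \citet{DL21}, whose proof uses only adjacent pairs. The thresholds in (a) and (b) match those known for efficiency axioms \citep{DLR20,petri,DLR21}. Those in (c) do not. The reason is that a pairing of infinite range can match a set of density zero with a set of density one.

\section{Conclusions}\label{s5}

Tables \ref{Ta1} and \ref{Ta2} give the exact condition on $Y$ in every case. An entry $A\,/\,B$ gives the condition without M and then with M, and a single entry applies to both. A number is an upper bound for $|Y|$. An order type means that $Y$ embeds in it, for some finite $n$ where $n$ appears. We abbreviate well-ordered by w.o.

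\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c|c}
\hline\hline
Scope & $D=1$ & $2\le D<\infty$ & $D=\bb$ & $D=\infty$\\\hline\hline
GE, IE, UE & $\sigma$-free / w.o. & $\omega+3+\omega^*$ / $\omega+3$ & 7 / 5 & 7 / 5\\
LE, AE & $\sigma$-free / w.o. & $\omega+3+\omega^*$ / $\omega+3$ & finite & 7 / 5\\
DE & $\sigma$-free / w.o. & $\omega+n+\omega^*$ / $\omega+n$ & finite & 7 / 5\\
CE & $\sigma$-free / w.o. & $\sigma$-free / w.o. & $\sigma$-free / w.o. & $\sigma$-free / w.o.\\
WE & every $Y$ & $\sigma$-free / w.o. & $\sigma$-free / w.o. & $\sigma$-free / w.o.\\\hline
\end{tabular}
\caption{Domains admitting a SWF, without anonymity (Theorems \ref{T1}--\ref{T5})}\label{Ta1}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c}
\hline\hline
Scope & $D\in\N$ or $D=\bb$ & $D=\infty$\\\hline\hline
GE, IE, UE & 3 & 3\\
LE, AE, DE & finite & 5 / 3\\
CE, WE & $\sigma$-free / w.o. & $\sigma$-free / w.o.\\\hline
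\end{tabular}
\caption{Domains admitting a SWF, with anonymity (Theorems \ref{T4} and \ref{T6})}\label{Ta2}
\end{table}

Three matters are not settled here. First, for a general scope we have not found a criterion that decides which of its three values $\nu(\SC)$ takes. Second, at restricted range we have not classified all scopes. For example, the principle requiring lower density at least $\theta$, with $\theta<1$ close to $1$, at a fixed range $D\ge2$, lies between two rows of Table \ref{Ta1}. Third, our possibility results hold a fortiori for the Pigou--Dalton versions of the principles, in which the poor gain exactly what the rich lose. Our impossibility proofs relabel utilities, however, and we make no claim about them in that setting.

\section{Appendix}

For each $r\in(0,1)$, fix a strictly decreasing sequence in $\QQ$ that converges to $r$, and let $Z_r$ be the set of its terms. For $s>r$, only finitely many elements of $Z_r$ are at least $s$, and infinitely many rationals in $(r,s)$ lie outside $Z_r$.

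\begin{proof}[\textbf{Proof of Lemma \ref{L1}}]
(a) The intervals $(W(x(r)),W(y(r)))$ would be uncountably many disjoint non-empty open intervals.

(b) Identify $\N$ with $\QQ$, and put $A_r=\{q:q<r\}$ and $B_r=A_r\cup Z_r$. Then $F(A_r)<F(B_r)$. For $s>r$, the set $B_r\setminus A_s$ is finite and $A_s\setminus B_r$ is infinite. So a finite permutation maps $B_r$ onto a subset of $A_s$ that omits infinitely many elements of $A_s$. Hence $F(B_r)<F(A_s)$, and we conclude as in (a).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P1}}]
Let $g^k$ be the $k$-th iterate of $g$, with $g^0$ the identity. Put $w(n,t)=3^{-g^k(n)}$ if exactly $k<\infty$ points of $Y$ lie below $t$, and $w(n,t)=0$ if $t\in K^-(Y)$. Define
\[
\Phi(x)=-\sum_{n\in\N}w(n,x_n).
\]
Since $0\le w(n,t)\le3^{-n}$, the series converges absolutely. Since $w$ is non-increasing in $t$, the function $\Phi$ is monotone.

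Consider a transfer from $(a,d)$ to $(b,c)$, with poor generation $i$ and rich generation $j$. If $a\in K^-(Y)$, then all four utilities lie in $K^-(Y)$, and the pair contributes nothing to $\Phi(y)-\Phi(x)$. Otherwise, let $k$ be the number of points below $a$. The gain at $i$ is at least
\[
3^{-g^k(i)}-3^{-g^{k+1}(i)}\ge\tfrac23w(i,a).
\]
Since $i\le g(j)$, the loss at $j$ is at most
\[
w(j,c)\le3^{-g^{k+2}(j)}\le3^{-g^{k+1}(i)}\le\tfrac13w(i,a).
\]
So the pair contributes a positive amount, which proves (a).

Let $\Phi'$ be the same function for the domain $-Y$, and put $\Psi(x)=\Phi(x)+\Phi'(-x)$. Applying (a) to $x\to y$ and to $-x\to-y$ gives (b).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P2}}]
(a) On $\{1,\dots,7\}$ let $u$ take the values $-2,-1,0,0,0,-1,-2$, and put $W(x)=\sum_n2^{-n}u(x_n)$. In a transfer, the poor generation moves up within $\{1,\dots,5\}$ and the rich one moves down within $\{3,\dots,7\}$. So neither lowers $u$. At least one raises it, because $\{3,4,5\}$ has only three elements. On $\{1,\dots,5\}$ the function $u$ is non-decreasing, which gives M.

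For (b) and (c) we use
\[
W(x)=\liminf_{N\to\infty}\frac1N\sum_{n\le N}u(x_n),
\]
which satisfies AN for every $u$. Let $x\to y$ along $\alpha$, where $\dom(\alpha)$ has lower density $\delta>0$.

(b) Let $Y=\{1,\dots,k\}$ and $u(t)=-3^{-t}$, so that $W$ is monotone. For $a<b<c<d$ we have $u(b)-u(a)\ge\frac23\,3^{-a}$ and $u(d)-u(c)\le3^{-a-2}$. Hence every transfer raises the sum of $u$ over its pair by at least some fixed $\varepsilon>0$. If $\alpha$ has range $D$, then at most $D$ generations in $[1,N]$ have a partner beyond $N$. Therefore
\[
\sum_{n\le N}\bigl(u(y_n)-u(x_n)\bigr)\ge\frac{\varepsilon}{2}\bigl(|\dom(\alpha)\cap[1,N]|-D\bigr)-D,
\]
and $W(y)\ge W(x)+\varepsilon\delta/2$.

(c) Let $Y=\{1,\dots,5\}$ and $u(t)=-|t-3|$. The poor move up within $\{1,2,3\}$ and the rich move down within $\{3,4,5\}$. So $u$ rises by at least $1$ at every $n\in\dom(\alpha)$, and $W(y)\ge W(x)+\delta$.
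\end{proof}

The SWFs in Theorems \ref{T2} and \ref{T4} are built from countable families of sets, a standard device going back to \citet{debreu}. For subsets $U_1,U_2,\dots$ of $X$, put
\begin{equation}\label{sep}
W=\sum_i2^{-i}\mathbf 1_{U_i}.
\end{equation}
If every $U_i$ containing $x$ also contains $y$, then $W(x)\le W(y)$. The inequality is strict if, in addition, some $U_i$ \emph{separates} $y$ from $x$, that is, contains $y$ but not $x$.

Our sets are defined by counting low entries, an idea used for efficiency axioms by \citet{DL26b} and \citet{DLR26}. A \emph{profile} is a finitely supported function $Y\to\N\cup\{0\}$. The profile of a stream $z$ on a finite set $H\subset\N$ is $t\mapsto|\{n\in H:z_n=t\}|$. Write $\mu\lhd\mu'$ if $\mu'(t)<\mu(t)$ at the least $t$ where the two differ. This is the leximin order, and it is linear. If $Y$ is countable, there are only countably many profiles.

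\begin{lemma}\label{L3}
Fix $t\in Y$ and $R\subset\N$. Put $H(z)=\{n:z_n<t\}\cup\{n\in R:z_n=t\}$. When this set is finite, let $\mu(z)$ be the profile of $z$ on it. Suppose that $H(z)$ is finite and that $z\to z'$ or $z\le z'$, and let $\Delta=\{n:z_n\ne z'_n\}$. Then $H(z')$ is finite. Moreover, $\mu(z)\lhd\mu(z')$ if $\Delta$ meets $H(z)$, and $\mu(z)=\mu(z')$ otherwise.
\end{lemma}

\begin{proof}
For $n\in\Delta$, the utility $z'_n$ exceeds either $z_n$ or the utility in $z$ of the partner of $n$. So each $n\in\Delta\cap H(z')$ lies in $H(z)$ or has its partner there, and $H(z')$ is finite. The same observation gives
\begin{equation}\label{lift}
z_n\ge v\text{ for all }n\in\Delta\quad\Longrightarrow\quad z'_n>v\text{ for all }n\in\Delta.
\end{equation}
If $\Delta$ misses $H(z)$, apply \eqref{lift} with $v=t$. Then $\Delta$ also misses $H(z')$, and the profiles agree. Otherwise apply it with $v=\min\{z_n:n\in\Delta\cap H(z)\}\le t$. Then the profiles agree below $v$, and $\mu(z')(v)<\mu(z)(v)$.
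\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
The implication (i) $\Rightarrow$ (ii) is trivial. The implication (ii) $\Rightarrow$ (iii) follows from Example \ref{Ex1}(a), or from Example \ref{Ex2}(a) when M is imposed. For (iii) $\Rightarrow$ (i), let $Y$ be $\sigma$-free, and hence countable. We construct a SWF satisfying GE$_1$.

Fix $t\in Y$ and $p\in\N$. Define $H(z)$ and $\mu(z)$ as in Lemma \ref{L3} with $R=\{p\}$, and let $\eta(z)$ be the profile of $z$ on $[1,p]$. We claim that, if $z\to z'$ with range one or $z\le z'$, then
\begin{equation}\label{wall}
p\notin\Delta\quad\Longrightarrow\quad\eta(z)\unlhd\eta(z'),\text{ strictly if $\Delta$ meets }[1,p].
\end{equation}
Indeed, if $p$ does not move, no pair of adjacent generations joins $[1,p]$ to its complement. So the argument for \eqref{lift} applies to $\Delta\cap[1,p]$, with $v$ the least utility of $z$ on this set.

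For profiles $\mu,\eta$ with $\mu(t)=1$, let $U(t,p,\mu,\eta)$ be the set of streams $z$ such that $H(z)$ is finite and
\[
\mu\lhd\mu(z),\qquad\text{or}\qquad\mu=\mu(z)\text{ and }\eta\lhd\eta(z).
\]
There are countably many such sets.

\emph{Each set is closed under redistributions of range one and under increases.} Let $z$ belong to the set, and let $z\to z'$ with range one or $z\le z'$. If $\mu\lhd\mu(z)$, or if $\Delta$ meets $H(z)$, then $\mu\lhd\mu(z')$ by Lemma \ref{L3}. In the remaining case $\mu(z')=\mu(z)=\mu$. Since $\mu(t)=1$, we have $p\in H(z)$, and so $p\notin\Delta$. By \eqref{wall}, $\eta\lhd\eta(z')$. Thus $z'$ belongs to the set in all cases.

\emph{Separation.} Let $x\to y$ have range one, and let $n_0$ be in its domain. Suppose that $\{x_n:n>n_0\}$ has a least element $t=x_p$, where $p>n_0$. Then $p\in H(x)\subset[1,n_0]\cup\{p\}$. The set $U(t,p,\mu(x),\eta(x))$ does not contain $x$. If the domain meets $H(x)$, this set contains $y$ by Lemma \ref{L3}. Otherwise $\mu(y)=\mu(x)$ and $p$ does not move, while $n_0<p$ does, so the set contains $y$ by \eqref{wall}.

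If $Y$ is well-ordered, the least element always exists. Then \eqref{sep} gives a SWF satisfying GE$_1$ and M. In general, Result \ref{RE1} provides a least or a greatest element. We therefore add to the family the sets $\{z:-z\in U\}$, where $U$ runs through the family constructed for $-Y$. These sets are also closed under redistributions of range one, and they separate $y$ from $x$ when there is a greatest element. Then \eqref{sep} satisfies GE$_1$.
\end{proof}

In the remaining proofs a \emph{cell} is a pair of generations $(2k-1,2k)$. The cell is \emph{reserved} if $k$ is a perfect square and \emph{ordinary} otherwise. The ordinary cells cover a set of density one.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Sufficiency follows from Proposition \ref{P2}(a) and (b).

(a) Split the ordinary cells into consecutive finite groups, each containing more cells than there are cells before it. The union of any infinitely many groups has positive upper density. Index the groups by $\QQ$, and index the reserved cells by $\QQ$ as well.

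Suppose $W$ satisfies UE$_\bb$ on $Y=\{1,\dots,8\}$. In $x(r)$, the cells of group $q$ hold $(4,5)$ if $q<r$ and $(3,6)$ otherwise. Reserved cell $q$ holds $(2,7)$ if $q<r$ and $(1,8)$ otherwise. Obtain $y(r)$ by also giving $(4,5)$ to the groups $q\in Z_r$. Then $W(x(r))<W(y(r))$.

Let $s>r$. Only finitely many cells hold $(4,5)$ in $y(r)$ and $(3,6)$ in $x(s)$; call them \emph{excess cells}. Assign to each of them its own reserved cell with index in $(r,s)$. Pair the first members of the two cells, which pass from $(1,4)$ to $(2,3)$. Pair the second members, which pass from $(5,8)$ to $(6,7)$. Every other cell on which $y(r)$ and $x(s)$ differ makes a transfer between its own two members. Only finitely many pairs are not adjacent, and the domain contains infinitely many groups. So $W(y(r))<W(x(s))$, which contradicts Lemma \ref{L1}(a).

Suppose next that $W$ satisfies UE$_\bb$ and M on $\{1,\dots,6\}$. Use the same streams, except that the second member of every reserved cell always has utility $6$. Starting from $y(r)$, pair the first members of the excess cells with reserved generations as before, and carry out the transfers within the other ordinary cells. The resulting stream $z$ satisfies $z\le x(s)$. Hence $W(y(r))<W(z)\le W(x(s))$, again a contradiction.

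(b) Let $Y$ be infinite, and suppose $W$ satisfies DE$_\bb$. For each $k$ choose nested pairs $p_k(-2),p_k(-1),\dots,p_k(k)$ in $Y$. Number the ordinary cells by $k\in\N$. Index the reserved cells by the triples $(k,i,q)$ with $k\in\N$, $-2\le i<k$ and $q\in\QQ$.

In $x(r)$, ordinary cell $k$ holds $p_k(\fl{rk})$. Reserved cell $(k,i,q)$ holds $p_k(i+1)$ if $q<r$ and $p_k(i)$ otherwise. In $y(r)$, ordinary cell $k$ holds $p_k(\fl{rk}+1)$ instead. Then $W(x(r))<W(y(r))$.

Let $s>r$, and fix a rational $q\in(r,s)$. Call ordinary cell $k$ an excess cell if $\fl{sk}=\fl{rk}$. There are finitely many of these. Such a cell must return from $p_k(i+1)$ to $p_k(i)$, where $i=\fl{rk}\ge0$. The reserved cell $(k,-2,q)$ must pass from $p_k(-2)$ to $p_k(-1)$. Pairing the two low members, and the two high members, achieves both changes by two transfers. Every other cell on which $y(r)$ and $x(s)$ differ makes a transfer between its own members, and this includes all but finitely many ordinary cells. The pairing has finite range and its domain has density one. So $W(y(r))<W(x(s))$, which contradicts Lemma \ref{L1}(a).
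\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
\emph{Sufficiency in (a) and (b).} Let $Y$ be $\sigma$-free. For $t\in Y$, define $H(z)$ and $\mu(z)$ as in Lemma \ref{L3} with $R=\N$. For a profile $\mu$, put
\[
U(t,\mu)=\{z:H(z)\text{ is finite and }\mu\unlhd\mu(z)\}.
\]
These countably many sets are invariant under permutations. By Lemma \ref{L3}, they are closed under all redistributions and under increases.

Let $x\to y$ have cofinite domain $\Delta$, and suppose that $\{x_n:n\in\Delta\}$ has a least element $t$. By \eqref{lift}, $y_n>t$ on $\Delta$, so $H(y)$ is finite. Either $H(x)$ is infinite, or $\mu(x)\lhd\mu(y)$ by Lemma \ref{L3}. In both cases $U(t,\mu(y))$ separates $y$ from $x$. For well-ordered $Y$, formula \eqref{sep} therefore satisfies CE$_\infty$, AN and M. For $\sigma$-free $Y$ we add the reflected sets, as in the proof of Theorem \ref{T2}, and obtain CE$_\infty$ and AN.

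\emph{Necessity in (b).} This follows from Examples \ref{Ex1} and \ref{Ex2}.

\emph{Part (c).} The only pairing of range one with domain $\N$ pairs the two members of each cell. So $W(x)=\min\{x_1,x_2\}$ satisfies WE$_1$ and M.

\emph{Necessity in (a).} Suppose $W$ satisfies WE$_1$ and AN, and that either $Y=\Z$, or $Y=\NM$ and $W$ satisfies M. For $v\in\N^\N$, let $V(v)$ be the value of $W$ at the stream whose $k$-th cell holds $(-v_k,v_k)$ in the first case and $(-4v_k,-v_k)$ in the second. We claim that $V(v)<V(v')$ in each of the following situations:
\begin{enumerate}
\item[(i)] $v'_k<v_k$ for all $k$;
\item[(ii)] $v'_k<v_k$ for all $k\ne j$, and $v_j<v'_j<v'_l$ for some $l\neq j$.
\end{enumerate}
When $Y=\Z$, a cell with $v'_k<v_k$ simply makes a transfer. When $Y=\NM$, it makes the transfer to $(-4v_k+1,-v_k-1)$ and is then raised to $(-4v'_k,-v'_k)$. This proves (i).

In situation (ii), treat all cells other than $j$ and $l$ in this way. Before doing so, exchange the second entry of cell $j$ with the first entry of cell $l$. One of these two cells now holds both first entries, and the other holds both second entries. Since $v_j<v'_j<v'_l<v_l$, replacing $v$ by $v'$ is a transfer within each of them. Afterwards, undo the exchange. This proves the claim.

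Put $v(r)_k=2\lceil(2-r)k^2\rceil$. By (i), $V(v(r))<V(v(r)-1)$, where $1$ is subtracted in every coordinate. Let $s>r$. The differences $\delta_k=v(r)_k-v(s)_k$ are even and at least $2(s-r)k^2-2$. Choose an odd $T$ such that $\delta_k>T$ for all $k>T$. Put $v^0=v(r)-1$, and for $1\le\tau\le T$ put
\[
v^\tau_k=
\begin{cases}
v(r)_k-1-\tau&\text{if }\delta_k<T\text{ and }\tau<k,\\
v(s)_k+T-\tau&\text{otherwise.}
\end{cases}
\]
All entries are positive. We have $v^T=v(s)$, because $\delta_k<T$ implies $k\le T$.

From $v^{\tau-1}$ to $v^\tau$ every coordinate strictly decreases, with one possible exception: if $\delta_\tau<T$, then coordinate $\tau$ increases by $T-\delta_\tau$. Since $v^\tau$ is unbounded, (i) or (ii) applies at each step. Hence $V(v(r)-1)<V(v(s))$, which contradicts Lemma \ref{L1}(a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T5}}]
Sufficiency in (a) and (b) is Proposition \ref{P2}(a). If $|Y|\le3$ there are no transfers, and a constant SWF satisfies all the axioms. For necessity, choose an infinite set $S$ with infinite complement $T$ such that all supersets of $S$ lie in $\SC$. Every redistribution in the next four paragraphs has a domain containing $S$. The streams in (a) and (b) are adapted from the proofs of Theorems 3 and 2 of \citet{DL21}.

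(a) Let $Y=\{1,\dots,8\}$. Split $S$ into two infinite halves, with utilities $3$ and $6$ in $x(r)$, and $4$ and $5$ in $y(r)$. Split $T$ into pairs indexed by $\QQ$. In both streams, pair $q$ holds $(2,7)$ if $q<r$ and $(1,8)$ otherwise. Then $x(r)\to y(r)$. For $s>r$, match the first half of $S$ bijectively with the low members of the pairs $q\in[r,s)$, and the second half with their high members. This gives $y(r)\to x(s)$, and Lemma \ref{L1}(a) applies.

(b) Let $Y=\{1,\dots,6\}$, and keep the same utilities on $S$. Index $T$ by $\QQ$, and give $q$ utility $2$ if $q<r$ and $1$ otherwise. Starting from $y(r)$, let all of $S$ fall to $3$, matched with the generations $q\in[r,s)$, which rise to $2$. The result is at most $x(s)$, so Lemma \ref{L1}(a) applies.

(c) Let $Y=\{1,\dots,4\}$. For $A\subset\N$, let $z(A)$ equal $4$ on $S$. Let the $k$-th element of $T$ have utility $2$ if $k\in A$ and $1$ otherwise. Suppose $A\subset B$ with $B\setminus A$ infinite. Starting from $z(A)$, let $S$ fall to $3$, matched with the generations indexed by $B\setminus A$, which rise to $2$. The result is at most $z(B)$. So $F(A)=W(z(A))$ contradicts Lemma \ref{L1}(b).

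(d) Let $Y=\{1,\dots,6\}$, and split $T$ into pairs indexed by $\N$. Let $z(A)$ equal $3$ on $S$, and let pair $k$ hold $(2,5)$ if $k\in A$ and $(1,6)$ otherwise. Suppose $A\subset B$ with $B\setminus A$ infinite. First let $S$ rise to $4$, matched with the high members of the pairs in $B\setminus A$, which fall to $5$. Then let $S$ fall back to $3$, matched with their low members, which rise to $2$. This leads from $z(A)$ to $z(B)$, and Lemma \ref{L1}(b) again gives a contradiction. So $\nu(\SC)$ exists and lies in $\{3,4,5\}$.

We have $\nu(\text{IE})=3$ by \citet[Theorem 1]{DL21}, and $\nu(\text{LE})=5$ by Proposition \ref{P2}(c). For the value $4$, identify $\N$ with the set of triples $(k,i,j)$ of integers with $1\le i\le k$ and $0\le j\le k$. Say that $A\in\SC$ if there are numbers $f(k)\in\{1,\dots,k\}$ such that, for all large $k$, the set $A$ contains every triple $(k,i,j)$ with $i=f(k)$ or $j=f(k)$. This scope is upward closed, is unaffected by finite changes, and contains sets with infinite complement. Any two members meet, since for large $k$ both contain $(k,f(k),f'(k))$.

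On $Y=\{1,\dots,4\}$, put $W(x)=1$ if $\{n:x_n\in\{2,3\}\}\in\SC$, and $W(x)=0$ otherwise. This function satisfies AN. If $x\to y$ has domain in $\SC$, then $y$ takes values in $\{2,3\}$ on the domain and $x$ takes no such value there. So $W(y)=1$ and $W(x)=0$.

Now suppose $W$ satisfies $\SC_\infty$ and AN on $\{1,\dots,5\}$. Given integers $m_k$, assign
\[
5-\mathbf 1_{i\le m_k}\ \text{ to }(k,i,0),\qquad 1+\mathbf 1_{i\le m_k}+\mathbf 1_{j\le m_k}\ \text{ to }(k,i,j)\text{ for }j\ge1.
\]
Let $x(r)$ and $y(r)$ be the streams given by $m_k=\fl{rk}$ and $m_k=\fl{rk}+1$. Infinitely many rises within $\{1,2,3\}$ can be matched with infinitely many falls from $5$ to $4$. So $x(r)\to y(r)$, with domain in $\SC$.

For $s>r$, the set on which $y(r)$ and $x(s)$ differ lies in $\SC$. From $y(r)$ to $x(s)$, each of the changes $1\mapsto2$, $2\mapsto3$, $1\mapsto3$ and $5\mapsto4$ occurs infinitely often. The only other changes are finitely many reversals of these. Cancel each reversal by exchanging, in $y(r)$, the generation concerned with one that makes the opposite change. What remains is a redistribution with domain in $\SC$. Hence $W(y(r))<W(x(s))$, which contradicts Lemma \ref{L1}(a). So $\nu(\SC)=4$.
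\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T6}}]
(a) Sufficiency is trivial. Suppose $W$ satisfies UE$_1$ and AN on $\{1,\dots,4\}$, and take the groups from the proof of Theorem \ref{T3}(a). In $x(r)$, the cells of group $q$ hold $(2,3)$ if $q<r$, and all other cells hold $(1,4)$. In $y(r)$ the groups $q\in Z_r$ also hold $(2,3)$. Then $W(x(r))<W(y(r))$.

For $s>r$, finitely many cells hold $(2,3)$ in $y(r)$ and $(1,4)$ in $x(s)$, while infinitely many whole groups do the opposite. In $y(r)$, exchange each cell of the first kind with its own cell of the second kind. From the resulting stream, $x(s)$ is reached by a redistribution of range one whose domain contains infinitely many groups. This contradicts Lemma \ref{L1}(a).

(b) Sufficiency is Proposition \ref{P2}(b). Suppose that $Y$ is infinite and $W$ satisfies DE$_1$ and AN. Take the streams from the proof of Theorem \ref{T3}(b), for which $x(r)\to y(r)$ has range one. Given $s>r$ and a rational $q\in(r,s)$, exchange in $y(r)$ each excess cell $k$ with the reserved cell $(k,\fl{rk},q)$. Both cells then have their values in $x(s)$. The remaining differences form a redistribution of range one whose domain has density one. This contradicts Lemma \ref{L1}(a).

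(c) The three scopes contain all supersets of a set of density one with infinite complement. So the statements follow from Proposition \ref{P2}(c) and Theorem \ref{T5}(c) and (d).
\end{proof}

\end{document}
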